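\documentclass[paper=a4,english,fontsize=11pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,thmtools,mathtools}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{On the Herzog--Sch\"onheim conjecture for nonsolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\renewcommand{\sectionautorefname}{Section}

\begin{abstract}\noindent
The Herzog--Sch\"onheim conjecture asserts that in a partition of a group into finitely many proper cosets, two of the indices coincide. We prove it for all groups built from abelian groups and one alternating group. For completely arbitrary groups we show that the indices in a counterexample involve at least four primes. Both proofs compare a union of cosets with the set of multiples of their indices. This comparison holds without loss precisely in solvable groups. The general conjecture remains open.
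\end{abstract}

\section{Introduction}\label{sec:intro}

Let $C_1,\ldots,C_k$ be left cosets of subgroups $H_1,\ldots,H_k$ of a group $G$, and let $d_i:=|G:H_i|$. If the $C_i$ form an irredundant cover of $G$, then the $d_i$ are finite by a lemma of Neumann~\cite{Neumann}, and Sambale~\cite{Sambale} recently obtained the sharp bound $d_i\le2^{k-1}$. The best known open problem on these indices concerns partitions. In 1974 Herzog and Sch\"onheim~\cite{HS} conjectured that
\begin{equation}\label{eq:conj}
	G=C_1\sqcup\ldots\sqcup C_k,\quad k\ge2\qquad\Longrightarrow\qquad d_i=d_j\ \text{for some }i\ne j.
\end{equation}
This was verified for finite nilpotent groups by Berger, Felzenbaum and Fraenkel~\cite{BFF}, for groups of order less than $1440$ by Margolis and Schnabel~\cite{MS}, for simple and symmetric groups by Garonzi and Margolis~\cite{GM}, and very recently for solvable groups by Menon~\cite{Menon}. The argument in~\cite{GM} needs the reciprocals of the distinct subgroup indices to have a small sum, which fails once enough abelian composition factors are present. The argument in~\cite{Menon} needs an inequality that fails in every nonsolvable group (see \autoref{thm:C}). Our first result allows both kinds of composition factors at the same time.

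\begin{Thm}\label{thm:A}
Suppose that $G$ has a finite subnormal series whose factors are abelian, with at most one exception that is an alternating group $A_n$. Then \eqref{eq:conj} holds for $G$.
\end{Thm}

This covers every extension of a solvable group by $S_n$, for instance the wreath products $H\wr S_n$ with solvable $H$ and the affine Weyl groups of classical type. In particular it contains Menon's theorem and the result of~\cite{GM} on symmetric groups.

The second result makes no assumption on $G$. For a finite set of primes $\pi$ let
\[
	\Pi(\pi):=\prod_{q\in\pi}\frac q{q-1}.
\]

\begin{Thm}\label{thm:B}
Let $G=C_1\sqcup\ldots\sqcup C_k$ be a coset partition of an arbitrary group with $k\ge2$, and let $\pi$ be the set of prime divisors of $d_1\cdots d_k$. If $\Pi(\pi)\le15/4$, then two of the indices coincide. In particular this is the case if $|\pi|\le3$.
\end{Thm}

Ginosar and Schnabel~\cite{GS} proved \eqref{eq:conj} when the set $\pi$ of prime divisors of $|G|$ satisfies $\Pi(\pi)\le2$ or $|\pi|=2$. \autoref{thm:B} applies, for example, to all $\{2,3,5\}$-groups, however many nonabelian composition factors they have. Its proof does not use the classification of finite simple groups.

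For a finite set $D$ of positive integers let $\delta(D)$ be the density of the set of integers divisible by some member of $D$. A theorem of Rogers~\cite[Chapter~V]{HR} says that residue classes with moduli $d_1,\ldots,d_k$ cover a set of density at least $\delta(d_1,\ldots,d_k)$. Sun~\cite[Theorem~3.1]{Sun} extended this to cosets in finite solvable groups. We show that it extends no further.

\begin{Thm}\label{thm:C}
A finite group $G$ is solvable if and only if $|C_1\cup\ldots\cup C_k|\ge\delta(d_1,\ldots,d_k)|G|$ for all cosets $C_1,\ldots,C_k$ in $G$.
\end{Thm}

Following Menon, we split each index at a normal subgroup $N$ and estimate a union of cosets in $G/N$. Two things are new. First, we reduce the whole count to a single coset of $N$ (\autoref{lem:key}), where the parts are disjoint and therefore have pairwise non-coprime indices. Second, we bound the amount by which Sun's inequality can fail. Our bound deteriorates with each further nonabelian composition factor, and for this reason we do not obtain \eqref{eq:conj} in general. Already $\{2,3,5,7\}$-groups with many composition factors $A_5$ are not covered.

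Throughout, $p,q,r$ denote primes and $\mu$ is the uniform probability measure on a finite group. A \emph{random integer} is uniformly distributed modulo a common multiple of all numbers under consideration.

\section{Unions of cosets and sets of multiples}\label{sec:unions}

For a finite group $G$ let $\lambda(G)\ge1$ be the least number such that
\[
	\delta(d_1,\ldots,d_k)\le\lambda(G)\,\mu(C_1\cup\ldots\cup C_k)
\]
for all cosets $C_1,\ldots,C_k$ in $G$. Since $\delta(mD)=\delta(D)/m$, we have $\lambda(H)\le\lambda(G)$ for $H\le G$.

Given $N\unlhd G$, we write $d_i=h_i\ell_i$ with $h_i:=|G:H_iN|$ and $\ell_i:=|N:N\cap H_i|$. If $C_i$ meets a coset $x\in G/N$, then $C_i\cap x$ is a translate of $N\cap H_i$. Put
\[
	L_x:=\{\ell_i:C_i\cap x\ne\varnothing\},
\]
with the convention $\delta(\varnothing)=0$.

\begin{Lem}\label{lem:local}
We have
\begin{equation}\label{eq:local}
	\delta(d_1,\ldots,d_k)\le\frac{\lambda(G/N)}{|G:N|}\sum_{x\in G/N}\delta(L_x).
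\end{equation}
Consequently $\lambda(G)\le\lambda(G/N)\lambda(N)$.
\end{Lem}

\begin{proof}
Let $y,z$ be independent random integers. We claim that
\begin{equation}\label{eq:merge}
	\Pr(h_i\ell_i\mid z\text{ for some }i)\le\Pr(h_i\mid y\text{ and }\ell_i\mid z\text{ for some }i).
\end{equation}
By the Chinese remainder theorem both events depend on independent coordinates, one for each prime. We pass from the left side to the right side one prime $q$ at a time, keeping the other coordinates fixed. For the indices $i$ which satisfy the conditions at the other primes, a union of events $q^{a_i+b_i}\mid z$ is replaced by the union of the events ``$q^{a_i}\mid y$ and $q^{b_i}\mid z$''. The first union has probability $\max_iq^{-a_i-b_i}$, and the second has at least this probability. This proves \eqref{eq:merge}.

Now fix $z$. The image of $C_i$ in $G/N$ is a coset of index $h_i$. Hence the probability that $h_i\mid y$ for some $i$ with $\ell_i\mid z$ is at most $\lambda(G/N)$ times the proportion of $x\in G/N$ that meet some $C_i$ with $\ell_i\mid z$. Averaging over $z$ gives \eqref{eq:local}. Finally, $\delta(L_x)$ is at most $\lambda(N)$ times the proportion of $x$ covered by the $C_i$.
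\end{proof}

\begin{proof}[Proof of \autoref{thm:C}]
Groups of prime order clearly have $\lambda=1$. By \autoref{lem:local} so do all solvable groups, which is Sun's theorem.

If $G$ is not solvable, then by Thompson~\cite[Corollary~3]{Thompson} there are nontrivial $x,y,z\in G$ of pairwise coprime orders $a,b,c$ with $xyz=1$. The cosets $\langle x\rangle$, $x\langle y\rangle$ and $\langle z\rangle$ intersect pairwise in the three distinct points $x$, $xy$ and $1$. Their union has $a+b+c-3$ elements, whereas $\delta(d_1,d_2,d_3)|G|=a+b+c-2$.
\end{proof}

For upper bounds on $\lambda$ we use only that $|C_i\cap C_j|$ is $0$ or a divisor of $\gcd(|C_i|,|C_j|)$. For an odd prime $q$ and $a\ge1$ put $c_0=\ldots=c_{a-1}:=1-1/q$ and $c_a:=1$. Let $\kappa_q(a)$ be the largest eigenvalue of the symmetric matrix
\[
	K_q(a):=\bigl(\sqrt{c_ic_j}\,q^{-|i-j|/2}\bigr)_{0\le i,j\le a}.
\]

\begin{Lem}\label{lem:moment}
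If $R=\prod q^{a_q}$ is the odd part of $|G|$, then $\lambda(G)\le\prod_{q\mid R}\kappa_q(a_q)$. Moreover
\[
	\kappa_q(a)\le(1+q^{-1/2})^2,\qquad\kappa_q(1)=1+\frac{\sqrt{4q-3}-1}{2q}\le1+q^{-1/2}.
\]
\end{Lem}

\begin{proof}
Let $\mathcal T$ be the set of divisors $t$ of $R$ that are divisible by the odd part of some $d_i$. For $t\in\mathcal T$ let $e_t$ be the least power of $2$ such that some $d_i$ divides $te_t$. A random integer $z$ satisfies $\gcd(z,R)=t$ with probability $\gamma_t/t$, where $\gamma_t:=\prod_{q\mid R/t}(1-1/q)$. Hence
\[
	\delta:=\delta(d_1,\ldots,d_k)=\sum_{t\in\mathcal T}x_t^2,\qquad x_t:=\sqrt{\gamma_t/(te_t)}.
\]
Let $Z$ be cyclic of order $|G|$. If $d_i\mid te_t$, then $C_i\times Z$ contains a coset $D_t$ of index $te_t$ in $G\times Z$. The function $X:=\sum_t\gamma_t1_{D_t}$ has mean $\delta$ and vanishes outside $(C_1\cup\ldots\cup C_k)\times Z$. Since $\mu(D_s\cap D_t)\le1/(\lcm(s,t)\sqrt{e_se_t})$, the mean of $X^2$ is at most
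\[
	\sum_{s,t\in\mathcal T}x_sx_t\sqrt{\gamma_s\gamma_t}\,\frac{\gcd(s,t)}{\sqrt{st}}\le\delta\prod_{q\mid R}\kappa_q(a_q).
\]
Here we used that the matrix of this quadratic form is a principal submatrix of the Kronecker product of the $K_q(a_q)$. The first claim follows from the Cauchy--Schwarz inequality.

Let $\rho:=q^{-1/2}$. The matrix $K_q(a)$ is similar to the positive matrix $(c_j\rho^{|i-j|})_{i,j}$. Apply the latter to the vector $u$ with $u_i=1/(1-\rho^2)$ for $i<a$ and $u_a=1/(1-\rho)$. The $i$-th entry of the image is at most $(1+\rho)/(1-\rho)\le(1+\rho)^2u_i$. This bounds $\kappa_q(a)$. The value of $\kappa_q(1)$ is a direct calculation.
\end{proof}

Testing with the vectors $(0.66,0.82,1)$ and $(1,1,1)$ respectively shows that $\kappa_3(2)<1.567$ and $\kappa_5(2)<1.58$. Therefore
\begin{equation}\label{eq:lam}
	\lambda(A_8)<2.65,\qquad\lambda(A_{10})<5.06,\qquad
	\lambda(A_n)\le\Lambda_n:=\prod_{2<q\le n}(1+q^{-1/2})\prod_{2<q\le n/2}(1+q^{-1/2}).
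\end{equation}
The two smallest cases need a sharper estimate.

\begin{Lem}\label{lem:A6}
We have $\lambda(A_5)\le\lambda(A_6)\le11/9$.
\end{Lem}

\begin{proof}
Removing a coset whose size divides the size of another one does not change $\delta$. So we may assume that the sizes of the cosets are distinct and form an antichain $S$ under divisibility. The number $c:=360\,\delta$ is the size of the union of the subgroups of $\ZZ/360\ZZ$ with orders in $S$. The union of our cosets has at least
\[
	b:=\sum_{s\in S}s-\sum_{s<t\in S}\gcd(s,t)
\]
elements. The subgroup orders of $A_6$ lie in the four chains
\[
	1\mid2\mid4\mid8\mid24\mid360,\qquad3\mid6\mid12,\qquad9\mid18\mid36,\qquad5\mid10\mid60,
\]
so $|S|\le4$. If $|S|\le2$, then $b=c$.

Let $|S|=3$ and $g:=\gcd S$. Then $c-b=g$. Three subgroups of a cyclic group with incomparable orders cover at least $8$ elements, the extreme case being the orders $2,3,5$. Thus $c\ge8g$ and $c/b\le8/7$.

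If $|S|=4$, then $S$ arises from $\{4,6,9\}$, $\{6,8,9\}$, $\{8,9,12\}$ or $\{8,12,18\}$ by adding $5$ or $10$. The corresponding values of $c/b$ are
\[
	\tfrac{18}{15},\ \tfrac{22}{18};\qquad\tfrac{22}{19},\ \tfrac{26}{22};\qquad\tfrac{26}{23},\ \tfrac{30}{26};\qquad\tfrac{32}{28},\ \tfrac{36}{30}.\qedhere
\]
\end{proof}

\section{Passing to a normal subgroup}\label{sec:key}

Suppose that $G=C_1\sqcup\ldots\sqcup C_k$ violates \eqref{eq:conj}. The $d_i$ are finite, so after factoring out the core of $H_1\cap\ldots\cap H_k$ we may assume that $G$ is finite and this core is trivial. We call such a counterexample \emph{reduced}.

If two cosets of subgroups $H,K$ of a finite group $N$ are disjoint, then $KH\ne N$. So $K$ is intransitive on $N/H$, and $|N:H|$ and $|N:K|$ are not coprime. We call a finite set of integers greater than $1$ \emph{linked} if no two of its members are coprime. The indices in a partition into proper cosets form a linked set.

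\begin{Lem}\label{lem:key}
Consider a reduced counterexample whose indices are $\pi$-numbers, and let $1\ne N\unlhd G$. Then $N$ has a partition into proper cosets whose set of indices $L$ consists of $\pi$-numbers and satisfies
\[
	\lambda(G/N)\,\Pi(\pi)\,\delta(L)>1.
\]
\end{Lem}

\begin{proof}
For every finite set $D$ of $\pi$-numbers, inclusion--exclusion gives
\begin{equation}\label{eq:W}
	\Pi(\pi)\,\delta(D)=W(D):=\sum\frac1m,
\end{equation}
where $m$ runs over the $\pi$-numbers divisible by some member of $D$.

Let $J:=\{i:N\not\le H_i\}$, which is nonempty, and let $D:=\{d_i:i\in J\}$. The parts $C_i$ with $i\notin J$ are unions of cosets of $N$. Hence so is $\Omega:=\bigcup_{i\in J}C_i$. Since the $d_i$ are distinct and the sum in \eqref{eq:W} has infinitely many terms, we have
\[
	\mu(\Omega)=\sum_{i\in J}\frac1{d_i}<\Pi(\pi)\,\delta(D).
\]
Apply \eqref{eq:local} to the cosets $C_i$ with $i\in J$. Only the cosets $x\subseteq\Omega$ contribute, and so
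\[
	\delta(D)\le\lambda(G/N)\,\mu(\Omega)\max_{x\subseteq\Omega}\delta(L_x).
\]
Choose $x$ where the maximum is attained. The nonempty sets $C_i\cap x$ partition $x$, and a translation turns them into the required partition of $N$.
\end{proof}

Indices may repeat in this partition of $N$. What we have gained is that $L$ is linked. To exploit this numerically, let $Z(a,b)$ be the set of multiples of $a$ that are coprime to $b$.

\begin{Lem}\label{lem:pair}
Let $L$ be linked and let $a,b>1$ be coprime. The integers in $Z(a,b)\cup Z(b,a)$ that are divisible by no member of $L$ have density at least $\min\{\phi(a),\phi(b)\}/(ab)$.
\end{Lem}

\begin{proof}
Let $\alpha$ and $\beta$ be the proportions of the multiples of members of $L$ within $Z(a,b)$ and $Z(b,a)$. Choose a random integer $z$ subject to $z\equiv0\pmod a$ and $z\equiv-1\pmod b$. Multiplication by a random unit turns $z$ into a uniform element of $Z(a,b)$ and $z+1$ into a uniform element of $Z(b,a)$, and it does not affect divisibility. As $L$ is linked, at most one of $z$ and $z+1$ is divisible by a member of $L$. Hence $\alpha+\beta\le1$. The density in question equals $\bigl((1-\alpha)\phi(b)+(1-\beta)\phi(a)\bigr)/(ab)$.
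\end{proof}

\section{Few primes}\label{sec:few}

\begin{proof}[Proof of \autoref{thm:B}]
Consider a reduced counterexample with $\Pi(\pi)\le15/4$. We choose $1\ne N\unlhd G$ with solvable quotient, so that $\lambda(G/N)=1$, and show that the set $L$ from \autoref{lem:key} has $W(L)\le1$. By \eqref{eq:W} this is a contradiction.

If $G$ is a $2$-group, take $N=G$. Then $W(L)\le\frac12+\frac14+\ldots=1$. If $G$ is any other $\{2,3\}$-group, let $N$ be generated by the $3$-elements. Then $2\notin L$. Since $L$ is linked, its members are all even or all divisible by $3$. Accordingly $W(L)\le\frac32-\frac12$ or $W(L)\le\frac33$.

In the remaining case let $N$ be the smallest normal subgroup such that $G/N$ is a $\{2,3\}$-group. The quotient is solvable by Burnside's theorem. Since $N$ has no nontrivial $\{2,3\}$-quotient, all members of $L$ are at least $5$.

\emph{Case 1: $8\in L$.} The corresponding transitive action of $N$ on $8$ points has an image which is not a $\{2,3\}$-group and is therefore primitive. If this image contains a $5$-cycle, then it contains $A_8$ by Jordan's theorem. So it contains a $7$-cycle in any case. Let $K$ be the subgroup belonging to another part and suppose that $7\nmid|N:K|$. Then $K$ induces a $7$-cycle and is intransitive. Hence $K$ fixes a point and $8$ divides $|N:K|$ (this argument is from~\cite{Menon}). As $L$ is linked, each of its members is divisible by $8$ or $14$. Thus $W(L)\le\frac{15}4\cdot\frac5{28}<1$.

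\emph{Case 2: $8\notin L$ and a prime $q$ divides all members of $L$.} Then
\[
	W(L)\le\tfrac{15}8-\tfrac12-\tfrac14-\tfrac18=1\quad(q=2),\qquad
	W(L)\le\tfrac54-\tfrac13\quad(q=3),\qquad
	W(L)\le\tfrac34\quad(q\ge5).
\]

\emph{Case 3: no prime divides all members of $L$.} Let $p:=\min\pi$. Among $p$ consecutive integers at most one is divisible by a member of $L$, because $L$ is linked. Hence $\delta(L)\le1/p$, and we are done if $p\ge5$.

Let $p\le3$ and $\pi':=\pi\setminus\{p\}$. Then $\Pi':=\Pi(\pi')$ is at most $15/8$ for $p=2$ and at most $5/2$ for $p=3$. Give each prime the weight $w_q:=1/(q-1)$, each set of primes the product of the weights of its elements, and each family of sets the sum $w(\cdot)$ of the weights of its members. Let $\mathcal F$ be the family of the sets of prime divisors of the numbers $m$ in \eqref{eq:W}, for $D=L$. Any two members of $\mathcal F$ intersect, and no member has fewer than two elements. With
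\[
	\mathcal A:=\{S\subseteq\pi':S\cup\{p\}\in\mathcal F\},\qquad\mathcal B:=\{S\subseteq\pi':S\in\mathcal F\}
\]
we have $\varnothing\ne\mathcal B\subseteq\mathcal A$ and
\[
	W(L)\le w_p\,w(\mathcal A)+w(\mathcal B).
\]
Let $Q$ be the intersection of the members of $\mathcal B$. If $|Q|\ge2$, then $w(\mathcal B)\le\Pi'/15$ and $w(\mathcal A)\le\Pi'-1$. This gives $W(L)\le\frac78+\frac18$ for $p=2$ and $W(L)\le\frac34+\frac16$ for $p=3$.

Otherwise put $\Pi'':=\Pi(\pi'\setminus Q)$. A singleton $\{q\}\in\mathcal A$ meets every member of $\mathcal B$, so $q\in Q$. Therefore
\[
	w(\mathcal A)\le\Pi'-1-\sum_{q\in\pi'\setminus Q}w_q\le\Pi'-1-\log\Pi''.
\]
If $Q=\{r\}$, then $w_r\le w_p/2$ and $1\le\Pi''\le5/2$ yield $w(\mathcal B)\le w_r(\Pi''-1)\le w_p\log\Pi''$. Hence $W(L)\le w_p(\Pi'-1)<1$. If $Q=\varnothing$, then $W(L)\le(1+w_p)(\Pi'-1-\log\Pi')<0.88$.
\end{proof}

\section{One alternating composition factor}\label{sec:alt}

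We shall apply \autoref{lem:key} to two different normal subgroups. The first is suited to large primes and the second to small ones. Let $\Pi_p:=\prod_{q\le p}q/(q-1)$. By Rosser and Schoenfeld~\cite[(3.30)]{RS},
\begin{equation}\label{eq:RS}
	\Pi_p<R(p),\qquad\text{where }R(x):=1.782\Bigl(\log x+\frac1{\log x}\Bigr).
\end{equation}

\begin{Lem}\label{lem:solv}
Let $N$ be a finite solvable group generated by its $p$-elements, where $p\ge7$ is the largest prime divisor of $|N|$. Let $L$ be the set of indices in a partition of $N$ into proper cosets. Then
\begin{equation}\label{eq:large}
	\Pi_p\,\delta(L)\le\frac{\Pi_p(1.5+\log\Pi_p)}p.
\end{equation}
Moreover $\Pi_p\,\delta(L)\le f$ whenever $p\ge p_0$, for the following pairs:
\[
	\begin{array}{c|cccccc}
	p_0&7&19&41&131&300&1000\\\hline
	f&0.79&0.37&0.19&0.088&0.056&0.038
	\end{array}
\]
\end{Lem}

\begin{proof}
For $q<p$ let $o_q$ be the order of $q$ modulo $p$, and note that $o_q\ge3$. A primitive quotient of $N$ is an affine group of some degree $q^c$, and its order is divisible by $p$. So either $q=p$, or $p$ divides $|\GL_c(q)|$ and $c\ge o_q$. Hence every member of $L$ is divisible by $p$ or by some $q^{o_q}$, as observed in~\cite{Menon}. Thus
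\[
	\delta(L)\le\frac1p+S_p,\qquad S_p:=\sum_{q<p}q^{-o_q}.
\]
Since $(q-1)p$ divides $q^{o_q}-1$, we have $pS_p<\sum_{q<p}1/(q-1)<\log\Pi_p+0.5$. This proves \eqref{eq:large}. Together with \eqref{eq:RS} it gives $\Pi_p\,\delta(L)<0.021$ for $p\ge3000$.

The terms of $S_p$ with $q^{o_q}\ge10^4$ add up to at most $8\cdot10^{-4}+\sum_{q\ge23}q^{-3}<0.0014$. The other terms are found by factorizing $q^c-1$ for the prime powers $q^c<10^4$ with $c\ge3$:
\[
	\begin{array}{c|ccccccc}
	p&11&13&17&19&31&73&127\\\hline
	q^{o_q}&2^{10},3^5,5^5&2^{12},3^3,5^4&2^8&7^3,11^3&2^5,5^3&2^9&2^7,19^3
	\end{array}
\]
For all other $p\ge11$ there is at most one such term, and it is at most $2^{-11}$. So $S_p<0.002$ for these primes.

For $p=7$ and $p=31$ we apply \autoref{lem:pair} to $(7,8)$ and $(31,32)$ respectively. This gives
\[
	\delta(L)\le\tfrac14-\tfrac1{14}+3^{-6}+5^{-6}\quad(p=7),\qquad
	\delta(L)\le\tfrac1{16}-\tfrac1{62}+5^{-3}+0.0014\quad(p=31).
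\]
We obtain the following upper bounds:
\[
	\begin{array}{c|cccccccc}
	p&7&11&13&17&19&31&73&127\\\hline
	\Pi_p&4.375&4.813&5.214&5.540&5.848&6.543&7.934&8.783\\
	\Pi_p\,\delta(L)&0.79&0.48&0.62&0.37&0.35&0.37&0.14&0.16
	\end{array}
\]
For the other primes below $131$ we use that $\Pi_p/p$ decreases, with $\Pi_{23}/23<0.27$ and $\Pi_{41}/41<0.17$, and that $\Pi_pS_p<0.018$. On the interval $[131,3000]$ the function $R(x)(1/x+0.002)$ decreases, because $xR'(x)(1+0.002x)<R(x)$ there. Its values at $131$, $300$ and $1000$ give the last three entries of the table in the statement.
\end{proof}

\begin{Lem}\label{lem:perf}
Let $N$ be a finite perfect group with exactly one nonabelian composition factor, and let this factor be $A_n$ with $n\ge7$. Let $L$ be the set of indices in a partition of $N$ into proper cosets. Then $\delta(L)\le\sigma$, where
\[
	\begin{array}{c|cccccc}
	n&7,8&9,10&11,12&13,\ldots,16&17,\ldots,21&\ge22\\\hline
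	\sigma&0.18&0.144&0.109&0.093&0.076&1.5/n
	\end{array}
\]
\end{Lem}

\begin{proof}
Let $\mathcal M$ be the set of indices of the maximal subgroups of $A_n$. Let $\bar N$ be a primitive quotient of $N$ with minimal normal subgroup $V$. If $V$ is nonabelian, then $\bar N/V$ is both perfect and solvable, so $\bar N\cong A_n$. Otherwise $\bar N$ has degree $|V|=q^c$, and $A_n$ is a section of $\GL_c(q)$. Hence every member of $L$ is divisible by a member of $\mathcal M$ or by such a prime power $q^c$. For $n\le13$ we take $\mathcal M$ from the Atlas~\cite{ATLAS}.

Let $n\le8$. The order of $\GL_c(q)$ forces $c\ge4$ for $q\in\{2,7\}$ and $c\ge6$ for $q\in\{3,5\}$. For $q\ge11$ we have $c\ge3$ by Dickson's list of the subgroups of $\operatorname{PSL}_2(q)$. So the odd prime powers contribute less than $0.004$ to $\delta(L)$.

For $n=7$ the remaining numbers are multiples of $7$, $15$ or $16$, and $\delta(7,15,16)=1/4$. We apply \autoref{lem:pair} to $(7,16)$ and $(14,15)$. The four sets $Z(a,b)$ involved are disjoint and consist of multiples of $7$, $15$ or $16$. Hence
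\[
	\delta(L)<\tfrac14-\tfrac3{56}-\tfrac1{35}+0.004<0.18.
\]
For $n=8$ the remaining numbers are multiples of $8$, $15$, $28$ or $35$, and $\delta(8,15,28,35)=3/14$. In the same way the pairs $(8,15)$ and $(24,35)$ give
\[
	\delta(L)<\tfrac3{14}-\tfrac1{30}-\tfrac1{105}+0.004<0.18.
\]

Let $n\ge9$. A linear group with a section $A_n$ has degree at least $n-2$ in every characteristic, by the theorems of Feit--Tits and Wagner (see~\cite[Section~5.3]{KL}). So the prime powers contribute at most $\sum_qq^{2-n}<1.1\cdot2^{2-n}$. For $n\le13$ the members of $\mathcal M$ that are minimal under divisibility are contained in the following list:
\[
	\begin{array}{c|l}
	9&9,\ 84,\ 120,\ 280\\
	10&10,\ 45,\ 126\\
	11&11,\ 2520\\
	12&12,\ 66,\ 220,\ 462,\ 495,\ 5775,\ 10395,\ 15400\\
	13&13,\ 554400,\ 39916800
	\end{array}
\]
Adding reciprocals gives the claim for these $n$.

For $14\le n\le19$ the intransitive maximal subgroups have the indices $\binom nj$ with $1\le j<n/2$. The imprimitive ones have the indices $n!/(a!^b\,b!)$ with $ab=n$. The primitive ones have index greater than $10^7$, and there are fewer than $25$ types of them for each $n$ (see~\cite[Appendix~B]{DM}). This gives $\sum_{m\in\mathcal M}1/m\le1/n+4/n^2$. For $n\ge20$ it is shown in~\cite[proof of Proposition~3.2]{GM} that $\sum_{m\in\mathcal M}1/m\le1/n+10/n^2$. The remaining entries of the table follow.
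\end{proof}

\begin{proof}[Proof of \autoref{thm:A}]
A finite quotient of $G$ has at most one nonabelian composition factor, and such a factor is $A_n$. So consider a reduced counterexample in a finite group $G$ of this kind. Let $p$ be the largest prime divisor of $|G|$. By \autoref{thm:B} we have $p\ge7$. We apply \autoref{lem:key} with $\pi$ the set of all primes up to $p$.

Let $N$ be generated by the $p$-elements of $G$. If $G$ is solvable, then $\lambda(G/N)=1$, and \autoref{lem:key} contradicts \autoref{lem:solv}. So let $G$ have the composition factor $A_n$ with $n\ge5$.

Suppose that $p>n$. Then $p$ does not divide $|\operatorname{Aut}(A_n)|$, so $N$ centralizes the nonabelian factor in a chief series of $G$ through $N$. This factor must lie above $N$, whence $N$ is solvable. Moreover $\lambda(G/N)\le\lambda(A_n)$ by \autoref{lem:local}. Thus there is a set $L$ as in \autoref{lem:solv} with
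\begin{equation}\label{eq:first}
	\lambda(A_n)\,\Pi_p\,\delta(L)>1\qquad(p>n).
\end{equation}
For $n\le6$ this is impossible by \autoref{lem:A6}, since $\frac{11}9\cdot0.79<1$.

Let $n\ge7$. We now apply \autoref{lem:key} to the last term of the derived series of $G$. This subgroup is perfect and its quotient is solvable. By \autoref{lem:perf},
\begin{equation}\label{eq:second}
	\Pi_p\,\sigma>1.
\end{equation}
For $n\le21$ we collect the upper bounds from \eqref{eq:lam}, \eqref{eq:RS} and the two preceding lemmas:
\[
	\begin{array}{c|c|cc|cc}
	n&p_0&\Pi_p\text{ for }p<p_0&\sigma&\lambda(A_n)&f\\\hline
	7,8&19&5.54&0.18&2.65&0.37\\
	9,10&41&6.73&0.144&5.06&0.19\\
	11,12&131&9.06&0.109&9.35&0.088\\
	13,\ldots,16&300&10.48&0.093&16.5&0.056\\
	17,\ldots,21&1000&12.57&0.076&25.2&0.038
	\end{array}
\]
In each row the product of the two middle entries is less than $1$, so \eqref{eq:second} forces $p\ge p_0>n$. The product of the last two entries is also less than $1$, and this contradicts \eqref{eq:first}.

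Finally let $n\ge22$. Then \eqref{eq:second} gives $\Pi_p>2n/3>R(3000)$. Hence $p>3000$, and \eqref{eq:RS} implies $\Pi_p<1.81\log p$. In particular $p>e^{\Pi_p/1.81}>n$. The function
\[
	g(x):=x(1.5+\log x)e^{-x/1.81}
\]
decreases for $x\ge10$. So \eqref{eq:first}, \eqref{eq:large} and \eqref{eq:lam} yield $\Lambda_n\,g(2n/3)>1$. For $n=22$ the left side is less than $32.8\cdot0.019<1$. When $n$ increases by $1$, the factor $g(2n/3)$ is multiplied by less than $0.74$, while $\Lambda_n$ is multiplied by less than $1+12^{-1/2}<1.29$. Since $0.74\cdot1.29<1$, we have $\Lambda_n\,g(2n/3)<1$ for all $n\ge22$. This contradiction completes the proof.
\end{proof}

\end{document}
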